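\documentclass[11pt]{article}
\usepackage[a4paper,left=20mm,top=20mm,right=20mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{mathptmx}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=30pt,font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{summary}{Summary}

\newcommand{\lca}{\operatorname{lca}}
\newcommand{\Mmax}{\mathbb{M}_{\max}}

\title{From Cut Vertices to Modules: A Short Proof that Level-1 Networks\\ Explain Precisely the Prime Polar-Cats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
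A rooted network with $0/1$-labeled vertices explains the graph on its leaves in
which two leaves are adjacent when their lowest common ancestor has label $1$.
Trees explain exactly the cographs. Hellmuth and Scholz proved that level-1
networks explain exactly the prime polar-cats, the graphs in which the quotient
of every prime module is a polar-cat.

We give a short and elementary proof of this theorem. The idea is to apply the
adjacency rule to all vertices of the network instead of its leaves only. For the
resulting graph, gluing two networks at a vertex is the same as substituting one
graph into another. This single identity yields both directions of the theorem,
once the case of one labeled cycle has been settled by inspection. The only
result on which the proof relies is Gallai's decomposition theorem. We also
recover the linear-time algorithm that recognizes these graphs and constructs
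networks explaining them.
\end{abstract}

\section{Introduction}

A cograph can be stored as a rooted tree: its vertices are the leaves, the inner
vertices of the tree carry labels $0$ and $1$, and adjacency is read off from the
label of the lowest common ancestor \cite{CLS81}. The same rule describes
orthology between genes, with label $1$ standing for speciation \cite{HHH13}. As
evolution need not be tree-like, one would like to know which graphs arise when
the tree is replaced by a network with a few reticulations.

Hellmuth and Scholz \cite{HS22} answered this question for level-1 networks, also
called galled-trees. They introduced a family of graphs named \emph{polar-cats}
and showed that a graph is explained by a labeled level-1 network if and only if
the quotients of all its prime modules are polar-cats \cite[Thm.~7.5]{HS22}.
Their proof of necessity shows first that explainability passes to induced
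subgraphs, by deleting a leaf and repairing the network with four reduction
rules. It then determines the networks that explain a primitive graph, which
requires an analysis of edge contractions and of so-called weak cycles.
Sufficiency is obtained by adapting a theorem of Bruckmann et al.\ \cite{BSH22}
on median graphs. Properties of lowest common ancestors are imported from the
theory of clustering systems \cite{HSS23}.

The theorem was later used to describe the class by 25 forbidden induced subgraphs
\cite{HS24}, and it has been extended in two ways. Lindeberg et al.\ \cite{LSH24}
treat edge-colored graphs. In \cite{LSWH25}, hybrid-vertices may have any number
of parents, which leads to a larger graph class. Both papers pass to induced
subgraphs by restricting the clustering system of a network and building a new
network as its Hasse diagram.

The proof given here needs no reduction rules, edge contractions, weak cycles or
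clustering systems. We extend the explained graph from the leaves to \emph{all}
vertices of the network. The extended graph makes sense for the pieces into which
a cut vertex divides the network, although these pieces are usually not networks
themselves, and it is obtained from the graphs of the pieces by substitution. A
primitive induced subgraph therefore comes from a single cycle, where it is easy
to identify. Read backwards, the same identity assembles a network from the
modular decomposition.

Several ingredients are not new. The network built in the proof of sufficiency is
the prime-vertex replacement of \cite{BSH22,HS22}. Lemma~\ref{lem:polarcat} is a
form of \cite[Prop.~6.2 and Thm.~6.4]{HS22}, and excluding configurations by
exhibiting modules, as in Lemma~\ref{lem:cycle}, is also the method of
\cite[Lemma~6.8]{HS22}. Characterizations by primitive induced subgraphs appear in
\cite{LSH24,LSWH25}, and \cite{LSWH25} describes its larger class by means of
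substitution. Lowest common ancestors of inner vertices are considered in
\cite{LSH24}, and for a directed path our extended graph is the classical
description of a threshold graph by a $0/1$-sequence \cite{CH77}. What we add is
the use of the extended graph, which reduces the theorem to Lemma~\ref{lem:glue}
and one cycle. No result of \cite{BSH22,HSS23,HS22,HS24,LSH24,LSWH25} is assumed.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:main}
outlines the argument.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Graphs}
Graphs are finite, simple, undirected and non-empty. For distinct vertices $x,y$
of the graph at hand, we put $e(x,y)=1$ if they are adjacent and $e(x,y)=0$
otherwise. The subgraph induced by $W$ is $G[W]$. If $u\in V(G)$ and the graph $H$
shares no vertex with $G-u$, then the \emph{substitution} $G[u\to H]$ arises from
the disjoint union of $G-u$ and $H$ by joining each vertex of $H$ to each neighbor
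of $u$ in $G$.

\paragraph{Networks and Trees}
A \emph{rooted DAG} $D$ is a finite directed acyclic graph without parallel edges
that has exactly one vertex $\rho_D$ of indegree $0$, its \emph{root}. Vertices of
outdegree $0$ are \emph{leaves}, and the others are \emph{inner} vertices. If
there is a directed path from $x$ to $y$, possibly of length $0$, then $x$ is an
\emph{ancestor} of $y$. The root is an ancestor of every vertex. A \emph{lowest
common ancestor} of $x$ and $y$ is a common ancestor that is not an ancestor of
any other common ancestor. We say that $D$ has \emph{unique lcas} if any two of
its vertices have exactly one, which is then denoted by $\lca_D(x,y)$.

Components, cut vertices and blocks (maximal connected subgraphs without a cut
vertex of their own) refer to the underlying undirected graph. A \emph{level-1
DAG} is a rooted DAG with all indegrees at most $2$ in which each block contains
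at most one vertex with two parents in that block. A rooted DAG contained in a
level-1 DAG is again level-1, since each of its blocks lies in a block of the
larger DAG. A \emph{cycle} $C$ is a DAG with at least three vertices formed by two
directed paths, its \emph{sides}, that run from a vertex $\rho_C$ to a vertex
$\eta_C$ and are otherwise disjoint.

As in \cite{HS22}, a \emph{level-1 network} is a level-1 DAG that is a single
vertex or meets the following degree conditions: the root has outdegree at least
$2$, each leaf has indegree $1$, and each inner vertex of indegree $1$ has
outdegree at least $2$. A \emph{tree} is such a network without vertices of
indegree $2$.

\paragraph{Labeled Networks}
A \emph{labeling} of a rooted DAG $D$ is a map $t\colon V(D)\to\{0,1\}$; we also
write $t$ for its restrictions. A labeled level-1 network $(N,t)$ \emph{explains}
every graph isomorphic to $\mathscr{G}(N,t)$, the graph on the leaves of $N$ with
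$e(x,y)=t(\lca_N(x,y))$. The uniqueness of $\lca_N(x,y)$ is part of
Prop.~\ref{prop:reduce}. A leaf is never the lowest common ancestor of two
distinct vertices, so the labels of leaves play no role.

\paragraph{Cographs}
A \emph{cograph} is a graph explained by a labeled tree. The tree can be chosen
\emph{discriminating}, meaning that adjacent inner vertices have different labels.
It is then unique \cite{CLS81}, and we call it the \emph{cotree}. A
\emph{caterpillar} is a tree whose inner vertices form a directed path
$p_1,\dots,p_a$, $a\geq1$, and have two children each. The two leaves below $p_a$
are its \emph{cherry}.

\paragraph{Modular Decomposition}
A non-empty set $M\subseteq V(G)$ is a \emph{module} if every vertex outside $M$
is adjacent to all of $M$ or to none of it. In this case, $M\cap W$ is empty or a
module of $G[W]$, for every non-empty $W\subseteq V(G)$. A graph with at least
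four vertices is \emph{primitive} if its only modules are the \emph{trivial} ones,
the singletons and the whole vertex set.

A module is \emph{strong} if every module that meets it contains it or is
contained in it. Ordered by inclusion, the strong modules form the \emph{modular
decomposition tree}. Let $M$ be a strong module with $|M|>1$. Its children in this
tree, the maximal strong modules properly contained in $M$, form a partition
$\Mmax(G[M])$ of $M$ with at least two parts. Between two parts, either all edges
or no edges are present. This defines the \emph{quotient}
$Q_M\coloneqq G[M]/\Mmax(G[M])$, whose vertices are the parts. Thus $G[M]$ is
obtained from $Q_M$ by substituting $G[M']$ for each part $M'$, and one vertex
from each part gives an induced copy of $Q_M$ in $G$. We call $M$ \emph{prime} if
both $G[M]$ and its complement are connected.

\begin{theorem}[Gallai \cite{Gallai67}, see also \cite{HP10}]\label{thm:gallai}
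Let $M$ be a strong module of $G$ with $|M|>1$. If $M$ is prime, then $Q_M$ is
primitive. Otherwise, $Q_M$ is complete or edgeless.
\end{theorem}

\section{Main Ideas and Results}
\label{sec:main}

We begin with the two graph classes of Hellmuth and Scholz. The first definition
merges their notions ``pseudo-cograph'', ``polarizing'' and ``cat''.

\begin{definition}[Polar-Cats and Prime Polar-Cats \cite{HS22}]\label{def:polarcat}
A graph $G$ with at least four vertices is a \emph{polar-cat} if it has a vertex
$v$ and induced subgraphs $G_1,G_2$ with the following properties.
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item $G_1$ and $G_2$ have at least two vertices each, cover $V(G)$, and share
      exactly the vertex $v$.
\item Each $G_i$ is a cograph whose cotree is a caterpillar with $v$ in its cherry.
\item Either both $G_i$ are connected and no edge joins $G_1-v$ to $G_2-v$, or both
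      are disconnected and all edges between $G_1-v$ and $G_2-v$ are present.
\end{enumerate}
A graph is a \emph{prime polar-cat} if $Q_M$ is a polar-cat for each of its prime
modules $M$.
\end{definition}

Our proof is organized around the following object.

\begin{definition}[Extended Graph]\label{def:ext}
Let $(D,t)$ be a labeled rooted DAG with unique lcas. Its \emph{extended graph}
$\Gamma(D,t)$ has vertex set $V(D)$, and $e(x,y)=t(\lca_D(x,y))$ for all distinct
$x,y\in V(D)$.
\end{definition}

For a level-1 network, $\mathscr{G}(N,t)$ is the subgraph of $\Gamma(N,t)$ induced
by the leaves. In Section~\ref{sec:glue} we show that cut vertices of $D$ give
substitutions in $\Gamma(D,t)$, so that each primitive induced subgraph is already
found in the extended graph of one cycle (Prop.~\ref{prop:reduce}). In
Section~\ref{sec:cycle} we see that such a subgraph is a polar-cat
(Lemma~\ref{lem:cycle}), and that each polar-cat comes from a cycle
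(Lemma~\ref{lem:polarcat}). Section~\ref{sec:general} combines these facts with
Gallai's theorem.

\begin{summary}[Prime Polar-Cats]
Labeled level-1 networks explain precisely the prime polar-cats, and these are
precisely the graphs all of whose primitive induced subgraphs are polar-cats
(Thm.~\ref{thm:main}). Linear time suffices to recognize them and to construct an
explaining network (Thm.~\ref{thm:algo}).
\end{summary}

\section{Cut Vertices, Substitution and Level-1 DAGs}
\label{sec:glue}

Let $A$ and $B$ be rooted DAGs whose only common vertex $u$ is the root of $B$.
Their union is a rooted DAG with root $\rho_A$, obtained by \emph{gluing $B$ to
$A$ at $u$}. The vertex $u$ may be any vertex of $A$.

\begin{lemma}\label{lem:glue}
Let $D$ be obtained by gluing $B$ to $A$ at $u$. If $A$ and $B$ have unique lcas,
then so does $D$, and every labeling $t$ of $D$ satisfies
\[ \Gamma(D,t)=\Gamma(A,t)[u\to\Gamma(B,t)]. \]
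\end{lemma}
\begin{proof}
No edge of $B$ ends in $u$, so a directed path that uses an edge of $B$ cannot
return to $A$. Hence a vertex of $A$ has the same ancestors in $D$ as in $A$. The
ancestors in $D$ of a vertex of $B$ are its ancestors in $B$ together with the
proper ancestors of $u$ in $A$. The latter are never lowest common ancestors of
two vertices of $B$, since $u$ is a lower one. It follows that lowest common
ancestors in $D$ are unique and given by
\[
\lca_D(x,y)=\begin{cases}
\lca_A(x,y) & \text{if } x,y\in V(A),\\
\lca_B(x,y) & \text{if } x,y\in V(B),\\
\lca_A(u,y) & \text{if } x\in V(B) \text{ and } y\in V(A)\setminus\{u\}.
\end{cases}
\]
Applying $t$ gives the stated identity.
\end{proof}

Every level-1 DAG can be taken apart in this way until only edges and cycles
remain.

\begin{lemma}\label{lem:split}
A level-1 DAG $D$ with $n\geq3$ vertices is a cycle or is obtained by gluing two
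level-1 DAGs with fewer vertices.
\end{lemma}
\begin{proof}
Suppose that $D$ has a cut vertex $u$, and let $K$ be the vertex set of a
component of $D-u$ that avoids $\rho_D$. Every path from $\rho_D$ to $K$ passes
through $u$, so $u$ is an ancestor of all vertices of $K$. By acyclicity, all
edges between $K$ and the rest of $D$ are directed from $u$ to $K$. Thus
$A\coloneqq D-K$ and $B\coloneqq D[K\cup\{u\}]$ are rooted at $\rho_D$ and $u$,
respectively. They are smaller level-1 DAGs, and gluing $B$ to $A$ gives $D$.

If there is no cut vertex, then $D$ is a single block and all its vertices have
degree at least $2$. Summing indegrees shows that $D$ has at most $0+2+(n-2)=n$
edges. So all degrees equal $2$, and $D$ is an orientation of an undirected cycle.
As it has only one source, it consists of two directed paths from this source to a
common sink.
\end{proof}

A cycle $C$ has unique lcas. For two vertices on a common side, the lowest common
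ancestor is the upper one, and for all other pairs it is $\rho_C$. In
$\Gamma(C,t)$ we therefore have
\begin{equation}\label{eq:cycle}
e(x,y)=\begin{cases}
t(x) & \text{if $x$ lies above $y$ on a common side,}\\
t(\rho_C) & \text{if no side contains both $x$ and $y$.}
\end{cases}
\end{equation}

\begin{proposition}\label{prop:reduce}
Every level-1 DAG $D$ has unique lcas. For any labeling $t$, each primitive
induced subgraph $H$ of $\Gamma(D,t)$ is isomorphic to an induced subgraph of
$\Gamma(C,t)$ for some cycle $C\subseteq D$.
\end{proposition}
\begin{proof}
We use induction on $|V(D)|$. Both claims hold if $|V(D)|\leq2$ or if $D$ is a
cycle. Otherwise, by Lemma~\ref{lem:split}, $D$ is obtained by gluing $B$ to $A$
at some vertex $u$, where $A$ and $B$ are smaller level-1 DAGs. By induction and
Lemma~\ref{lem:glue}, $D$ has unique lcas and $V(B)$ is a module of $\Gamma(D,t)$.
Since $H$ is primitive, $V(B)$ contains all vertices of $H$ or at most one. In the
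first case, $H$ is an induced subgraph of $\Gamma(B,t)$. In the second case,
replacing this vertex (if there is one) by $u$ gives an induced copy of $H$ in
$\Gamma(A,t)$. The induction hypothesis now applies.
\end{proof}

\section{Primitive Graphs, Polar-Cats and Cycles}
\label{sec:cycle}

We call a labeled cycle with sides $\rho,y_1,\dots,y_a,\eta$ and
$\rho,z_1,\dots,z_b,\eta$ \emph{alternating} if $a,b\geq1$, $a+b\geq3$, and the
labels alternate along both $\rho,y_1,\dots,y_a$ and $\rho,z_1,\dots,z_b$; see
Fig.~\ref{fig:cycle}. In the language of \cite{HS22}, these are the strong
quasi-discriminating cycles. The next lemma merely unfolds
Def.~\ref{def:polarcat}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  one/.style={circle,fill,inner sep=2.2pt},
  zero/.style={rectangle,draw,inner sep=3pt},
  plain/.style={circle,draw,inner sep=1.8pt}]
\node[zero,label=above:{$\rho$}] (r) at (0,2.4) {};
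\node[one,label=left:{$y_1$}] (y1) at (-0.9,1.7) {};
\node[zero,label=left:{$y_2$}] (y2) at (-0.9,0.7) {};
\node[one,label=right:{$z_1$}] (z1) at (0.9,1.7) {};
\node[zero,label=right:{$z_2$}] (z2) at (0.9,0.7) {};
\node[one,label=below:{$\eta$}] (h) at (0,0) {};
\draw[->] (r)--(y1); \draw[->] (y1)--(y2); \draw[->] (y2)--(h);
\draw[->] (r)--(z1); \draw[->] (z1)--(z2); \draw[->] (z2)--(h);
\node[plain,label=below:{$y_2$}] (a) at (3.5,1.2) {};
\node[plain,label=below:{$y_1$}] (b) at (4.5,1.2) {};
\node[plain,label=below:{$\eta$}] (c) at (5.5,1.2) {};
\node[plain,label=below:{$z_1$}] (d) at (6.5,1.2) {};
\node[plain,label=below:{$z_2$}] (f) at (7.5,1.2) {};
\draw (a)--(b); \draw (b)--(c); \draw (c)--(d); \draw (d)--(f);
\end{tikzpicture}
\caption{\emph{Left:} an alternating cycle $(C,t)$, with $\bullet$ for label $1$
and $\square$ for label $0$. The label of $\eta$ is irrelevant. \emph{Right:} the
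polar-cat $\Gamma(C,t)-\rho$, here a path on five vertices.}
\label{fig:cycle}
\end{figure}

\begin{lemma}\label{lem:polarcat}
The polar-cats are, up to isomorphism, the graphs $\Gamma(C,t)-\rho_C$ with
$(C,t)$ an alternating cycle.
\end{lemma}
\begin{proof}
Take a labeled caterpillar with inner vertices $p_1,\dots,p_a$ and with $v$ in its
cherry. Let $y_i\neq v$ be the leaf below $p_i$, and let $t(y_i)$ be the label of
$p_i$. The explained graph is given by $e(y_i,w)=t(y_i)$ for
$w\in\{y_{i+1},\dots,y_a,v\}$, which is rule~\eqref{eq:cycle} for the directed
path $y_1,\dots,y_a,v$. This graph is connected if and only if $t(y_1)=1$, and the
caterpillar is discriminating if and only if $t(y_1),\dots,t(y_a)$ alternate.

Hence (P1) and (P2) say that $G_1$ and $G_2$ are given by two paths
$y_1,\dots,y_a,v$ and $z_1,\dots,z_b,v$, with $a,b\geq1$, whose labels alternate
before $v$. Condition (P3) says that there is a $c\in\{0,1\}$ with
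$t(y_1)=t(z_1)\neq c$ and $e(y_i,z_j)=c$ for all $i,j$. Finally, $|V(G)|\geq4$
means $a+b\geq3$. By \eqref{eq:cycle}, these statements together say that adding a
common parent $\rho$ of $y_1$ and $z_1$ with label $c$ yields an alternating cycle
$(C,t)$ with $G=\Gamma(C,t)-\rho$.
\end{proof}

For an arbitrary labeled cycle, primitivity enforces this pattern.

\begin{lemma}\label{lem:cycle}
If $(C,t)$ is a labeled cycle, then every primitive induced subgraph $H$ of
$\Gamma(C,t)$ is a polar-cat.
\end{lemma}
\begin{proof}
Put $W\coloneqq V(H)$, $\rho\coloneqq\rho_C$ and $\eta\coloneqq\eta_C$. List the
vertices of $W\setminus\{\rho,\eta\}$ on the two sides, from top to bottom, as
$y_1,\dots,y_a$ and $z_1,\dots,z_b$. If one of the following statements failed,
then \eqref{eq:cycle} would give a non-trivial module of $H$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\rho\notin W$. Otherwise, $W\setminus\{\rho\}$ is a module.
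\item $a,b\geq1$. Otherwise, $W$ lies on one side, and $W$ without its top vertex
      is a module.
\item $\eta\in W$. Otherwise, $\{y_1,\dots,y_a\}$ and $\{z_1,\dots,z_b\}$ are
      modules, and one of them has at least two elements.
\item $t(y_1)\neq t(\rho)$. Otherwise, $W\setminus\{y_1\}$ is a module.
\item $t(y_i)\neq t(y_{i+1})$ for $1\leq i<a$. Otherwise, $\{y_i,y_{i+1}\}$ is a
      module.
\end{enumerate}
By symmetry, (iv) and (v) also hold for $z_1,\dots,z_b$, and $a+b=|W|-1\geq3$. So
the cycle $C'$ with sides $\rho,y_1,\dots,y_a,\eta$ and $\rho,z_1,\dots,z_b,\eta$
is alternating. By \eqref{eq:cycle} we have $H=\Gamma(C',t)-\rho$, which is a
polar-cat by Lemma~\ref{lem:polarcat}.
\end{proof}

\section{General Graphs and Level-1 Networks}
\label{sec:general}

We can now prove the characterization. The equivalence of (1) and (3) below is
\cite[Thm.~7.5]{HS22}.

\begin{theorem}\label{thm:main}
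For every graph $G$, the following are equivalent.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $G$ is explained by a labeled level-1 network.
\item Every primitive induced subgraph of $G$ is a polar-cat.
\item $G$ is a prime polar-cat.
\end{enumerate}
In this case, the network can be chosen so that its cycles are alternating and
pairwise vertex-disjoint, with one cycle for each prime module of $G$.
\end{theorem}
\begin{proof}
If $(N,t)$ explains $G$, then $G$ is isomorphic to an induced subgraph of
$\Gamma(N,t)$. Thus (1) implies (2) by Prop.~\ref{prop:reduce} and
Lemma~\ref{lem:cycle}. For a prime module $M$, the quotient $Q_M$ is primitive by
Thm.~\ref{thm:gallai}, and it has an induced copy in $G$. Thus (2) implies (3).

Assume (3). For each strong module $M$ with $|M|>1$, we first give a labeled
level-1 network $N_M$ that explains $Q_M$. If $M$ is not prime, then $Q_M$ is
complete or edgeless, and we take a star whose root has label $1$ or $0$,
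respectively. If $M$ is prime, then $Q_M\simeq\Gamma(C,t)-\rho_C$ for an
alternating cycle $(C,t)$, by Lemma~\ref{lem:polarcat}. We obtain $N_M$ by
attaching a new leaf $x'$ to every vertex $x\neq\rho_C$ of $C$. By
Lemma~\ref{lem:glue}, this substitutes a graph on $\{x,x'\}$ for each such $x$, so
the leaves induce a copy of $\Gamma(C,t)-\rho_C$. In both cases, the degree
conditions hold, and we identify the leaves of $N_M$ with the vertices of $Q_M$.

We now explain $G[M]$ for every strong module $M$, by induction on $|M|$. If
$|M|=1$, a single vertex will do. Otherwise, at each leaf $M'$ of $N_M$, we glue
on the network that explains $G[M']$, keeping the label of its root. Each such
leaf either stays a leaf or becomes a vertex of indegree $1$ and outdegree at
least $2$, and gluing creates no new blocks. The result is therefore a level-1
network. By Lemma~\ref{lem:glue}, the graph on its leaves arises from $Q_M$ by
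substituting $G[M']$ for each $M'$, so it is $G[M]$. Taking $M=V(G)$ proves (1).

The cycles of the final network are those of the $N_M$ with $M$ prime. They are
vertex-disjoint, because we only glue at leaves.
\end{proof}

Two statements that serve as steps of the proof in \cite{HS22} can now be read off
from (2).

\begin{corollary}
The class of graphs explained by labeled level-1 networks is closed under taking
induced subgraphs. A primitive graph belongs to it if and only if it is a
polar-cat.
\end{corollary}
\begin{proof}
Condition (2) passes to induced subgraphs. If $G$ is primitive, then (2) implies
that $G$ is a polar-cat. Conversely, a primitive polar-cat $G$ satisfies (3), as
its only prime module is $V(G)$ and $Q_{V(G)}\simeq G$.
\end{proof}

\section{Algorithms}
\label{sec:algo}

For completeness, we also derive the algorithmic form of the theorem,
\cite[Thm.~9.4]{HS22}. The procedure is essentially the one given there, except
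that the vertex $v$ of a polar-cat is sought among cut vertices. We use that the
following can be computed in $O(|V|+|E|)$ time for a graph $(V,E)$: its cut
vertices \cite{HT73}, its modular decomposition tree \cite{MS99}, and, from this
tree, all quotients $Q_M$ together \cite[Lemma~2]{DP21}. The modular decomposition
tree also shows whether the graph is a cograph, and is its cotree if so
\cite{HP10}.

\begin{theorem}\label{thm:algo}
Given a graph $G=(V,E)$, one can decide in $O(|V|+|E|)$ time whether a labeled
level-1 network explains $G$ and, if so, construct a network as in
Thm.~\ref{thm:main}.
\end{theorem}
\begin{proof}
The quotients have total size $O(|V|+|E|)$, and $N_M$ has size $O(|V(Q_M)|)$. By
Thm.~\ref{thm:main} and its proof, it suffices to solve the following task in
$O(n+m)$ time. Given a graph $Q$ with $n\geq4$ vertices and $m$ edges, find an
alternating cycle $(C,t)$ with $Q=\Gamma(C,t)-\rho$, or report that there is none.

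We first look for a cycle with $t(\rho)=0$. If one exists, then $y_1,\eta,z_1$ is
a path in $Q$, and every other vertex is adjacent to $y_1$ or $z_1$. So $Q$ is
connected and has at most three cut vertices. One of them is $\eta$, and the
components of $Q-\eta$ are $\{y_1,\dots,y_a\}$ and $\{z_1,\dots,z_b\}$. We
therefore abandon this case unless $Q$ is connected with at most three cut
vertices, and then try each cut vertex $v$ for which $Q-v$ has exactly two
components. Adding $v$ to these components gives connected graphs $G_1$ and $G_2$
that satisfy (P1) and (P3). We test (P2) on their modular decomposition trees. If
it holds, the two caterpillars yield the cycle as in Lemma~\ref{lem:polarcat}.

If there is a cycle with $t(\rho)=1$, then counting edges with \eqref{eq:cycle}
gives
\[
m=ab+\lfloor a^2/4\rfloor+\lfloor b^2/4\rfloor\geq (a+b)^2/4=(n-1)^2/4 .
\]
We need to consider this case only if $m\geq(n-1)^2/4$, and then the complement of
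$Q$ can be built in $O(n^2)=O(m)$ time. Exchanging the labels $0$ and $1$
complements $\Gamma(C,t)$, so the first case applies to the complement.
\end{proof}

\section{Outlook and Summary}
\label{sec:outlook}

The characterization of graphs explained by level-1 networks comes down to three
facts: gluing is substitution, a level-1 DAG is glued from edges and cycles, and a
primitive graph read off from a cycle forces the labels to alternate. We have not
revisited the separate results of \cite{HS22} on the recognition of
pseudo-cographs or on the uniqueness of least-resolved networks.

Neither Lemma~\ref{lem:glue} nor the cut-vertex case of Lemma~\ref{lem:split}
depends on the level of the DAG. Thus, in any rooted DAG whose blocks have unique
lcas, each primitive induced subgraph of the extended graph comes from a single
block. For the level-$k$ networks raised in \cite{HS22} and studied in
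\cite{LSWH25}, this suggests looking for analogues of Lemma~\ref{lem:cycle} for
blocks with $k$ hybrid-vertices.

\end{document}
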